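\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Universal knots for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every closed orientable graph manifold covers the 3-sphere with branch set the $(2,3)$-cable of the right-handed trefoil, and we determine exactly which iterated torus knots have this property.
\end{abstract}

\maketitle

\section{Introduction}

Every closed orientable 3-manifold is a branched cover of $S^3$, and Thurston~\cite{T} discovered that one branch set can serve for all of them. A knot or link is called \emph{universal} if every closed, connected, orientable 3-manifold is a cover of $S^3$ branched over it. The covers need not be regular, and some components of the preimage of the link may be unbranched.

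Hilden, Lozano and Montesinos found the first universal knot~\cite{HLM1}. They went on to prove that every 2-bridge knot other than a torus knot is universal~\cite{HLM2}, and to construct non-simple examples~\cite{HLM3}.

Iterated torus knots are never universal~\cite{HLM3}. Their exteriors are unions of Seifert fibered pieces, and this structure lifts, so all of their branched covers are graph manifolds (compare Gordon--Heil~\cite{GH}). Here, following Waldhausen~\cite{W}, a \emph{graph manifold} is a closed, connected, orientable 3-manifold that can be cut along tori into Seifert fibered pieces. The tori may be compressible, and the class is closed under connected sum. For the trefoil, N\'u\~nez and Ram\'irez-Losada~\cite{NR} showed that the branched covers are exactly the orientable Seifert manifolds with orientable base.

This leaves the universality problem for graph manifolds: is there an iterated torus knot that yields all of them, and if so, which ones do? Call a knot \emph{graph-universal} if its branched covers are exactly the graph manifolds. To our knowledge, no such knot was previously known. We answer both questions.

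Let $K_0$ be the unknot and, for $1\leq i\leq n$, let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$, where $p_i\geq 2$ is the winding number and $q_i$ is prime to $p_i$. Every non-trivial iterated torus knot can be written as $K=K_n$ with $|q_1|>p_1$, and we always assume this. Starting from $I_0=(-1,1)$, we define open intervals with integer endpoints as follows. If $q_i/p_i\in I_{i-1}$, we stop and say that $K$ has an \emph{interior slope}. Otherwise, let $e_i$ be the endpoint of $I_{i-1}$ farther from $q_i/p_i$, and let $I_i$ be the open interval with endpoints
$$p_iq_i \qquad\text{and}\qquad e_i'=p_iq_i-q_i+p_ie_i.$$

\begin{Thm}
\label{mainthm}
For a non-trivial iterated torus knot $K$, the following are equivalent.
\begin{enumerate}
\item $K$ is graph-universal.
\item Some cover of $S^3$ branched over $K$ is a non-trivial connected sum.
\item $K$ has an interior slope.
\end{enumerate}
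\end{Thm}

The last condition is easy to test. For the positive $(a,b)$ torus knot we have $I_1=(ab-a-b,ab)$, so its $(p,q)$-cable is graph-universal if and only if
$$ab-a-b<q/p<ab.$$
Thus the $(2,q)$-cable of the right-handed trefoil is graph-universal precisely for $q=3,5,7,9,11$. Among the iterated torus knots that are L-space knots, the graph-universal ones turn out to be exactly those that are not algebraic (Corollary~\ref{lspace}).

In Section~\ref{torisect}, we control the slopes of solid tori in a branched cover and deduce that (2) implies (3). In Section~\ref{groupsect}, we show that a suitable pair of solid tori mapping to $S^3$ produces every graph manifold. The reason is that thickened tori covering them can be stacked so as to realize any gluing map. In Section~\ref{mainproofsect}, we build such a pair from an interior slope.

Our arguments depend on the exterior of $K$ being a chain of Seifert fibered pieces. They do not decide whether every hyperbolic knot is universal. When $K$ has no interior slope, we also do not determine which prime graph manifolds occur as covers.

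\section{Branched covers and the cabling tori}
\label{torisect}

A \emph{cover of $S^3$ branched over $K$} is a map $M\to S^3$, with $M$ closed and connected, that is a finite covering over $S^3-K$ and is modeled on $(z,t)\mapsto(z^k,t)$, for some $k\geq1$, near each point over $K$.

Choose nested solid tori $V_0\supset V_1\supset\dots\supset V_n$ with cores $K_0,\dots,K_n$, so that $V_{i-1}$ has a Seifert fibration in which $K_i$ is a regular fiber and $V_i$ is a union of regular fibers. Put $T_i=\partial V_i$, and let $\mu_i,\lambda_i$ be its meridian and preferred longitude. The \emph{slope} of a non-zero class $a\mu_i+c\lambda_i$ is $a/c\in\Q\cup\{\infty\}$.

Let $C_0$ be the solid torus outside $V_0$, and for $i\geq 1$ let $C_i$ be the cable space between $T_{i-1}$ and $T_i$. It fibers over an annulus with one cone point of order $p_i$. We write $f_i$ for the class of the fiber on either boundary torus, so that
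$$f_i=q_i\mu_{i-1}+p_i\lambda_{i-1}\ \text{ on } T_{i-1},\qquad f_i=p_iq_i\mu_i+\lambda_i\ \text{ on } T_i.$$
The group $H_1(C_i)$ is free abelian on $\mu_i$ and $\lambda_{i-1}$, and in it
\begin{equation}
\label{homology}
\mu_{i-1}=p_i\mu_i,\qquad \lambda_i=p_i\lambda_{i-1}.
\end{equation}

Let $M\to S^3$ be a cover branched over $K$. The preimages of the $T_i$ cut $M$ into \emph{pieces}. A piece over $C_0$ is a solid torus whose meridian covers $\lambda_0$, and a piece over $V_n$ is a solid torus whose meridian covers $\mu_n$. Every other piece is Seifert fibered with orientable base. In particular, $M$ is a graph manifold. We will use the following standard facts.

\begin{Lem}[see \cite{H}]
\label{seifert}
Let $Q$ be a compact, connected, orientable Seifert fibered manifold.
\begin{itemize}
\item[$\cdot$] If a solid torus is glued to a component of $\partial Q$ so that its meridian is not isotopic to a fiber, then the fibration extends over it.
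\item[$\cdot$] If $\partial Q\neq\emptyset$, then $Q$ is irreducible. Either $\partial Q$ is incompressible, or $Q$ is a solid torus with a meridian disk transverse to the fibers.
\item[$\cdot$] If $Q$ is closed and has orientable base, then $Q$ is not a non-trivial connected sum.
\end{itemize}
\end{Lem}

For the rest of this section, assume that $K$ has no interior slope, so that $I_0,\dots,I_n$ are all defined. Let $U\subset M$ be a solid torus whose boundary covers $T_i$. We call $U$ \emph{inner} if a collar of $\partial U$ in $U$ maps into $V_i$, and \emph{outer} otherwise. The slope of $U$ is the slope of the image of its meridian. We say that $U$ is \emph{good} if it is outer with slope in $I_i$, or inner with slope outside the closure $\overline{I_i}$. The pieces over $C_0$ and $V_n$ have slopes $0$ and $\infty$ respectively, so they are good.

\begin{Lem}
\label{good}
Let $P$ be a piece over $C_i$, where $1\leq i\leq n$, and let $Q\subset M$ be obtained from $P$ by attaching good solid tori along some of its boundary components. Then the Seifert fibration of $P$ extends to $Q$. If $Q$ is a solid torus, then it is good.
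\end{Lem}

\begin{proof}
Write $p,q,e,e'$ for $p_i,q_i,e_i,e_i'$. A solid torus attached over $T_{i-1}$ is outer, so its slope lies in $I_{i-1}$ and differs from $q/p$. One attached over $T_i$ is inner, so its slope lies outside $\overline{I_i}$ and differs from $pq$. Thus the fibration extends.

Suppose that $Q$ is a solid torus, and let $D$ be a meridian disk transverse to the fibers. It meets the attached solid tori in meridian disks, say $N$ of them in all. The surface $G=D\cap P$ has $\chi(G)=1-N$, and its projection to the base of $C_i$ is an orbifold covering. If $d$ is the degree of this covering, then
$$N-1=d\,(1-1/p).$$

Projection to the annulus induces a homomorphism $b\colon H_1(C_i)\to\Z$, given by
$$b(a\mu_{i-1}+c\lambda_{i-1})=pa-qc,\qquad b(a\mu_i+c\lambda_i)=a-pqc.$$
Orient each component of $\partial G$ so that $b$ is positive on its image. Let $X\in H_1(T_{i-1})$ and $X'\in H_1(T_i)$ be the sums of the images of the components over the two tori. Since $G$ covers the base, $b(X)=d$, and the oriented boundary of $G$ maps to $\pm(X-X')$. Hence $X=X'$ in $H_1(C_i)$. If $X=a\mu_{i-1}+c\lambda_{i-1}$, then (\ref{homology}) gives $X'=pa\mu_i+(c/p)\lambda_i$.

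Define an integer-valued linear function $\psi$ on the homology of each of the two tori by
$$\psi(a\mu_{i-1}+c\lambda_{i-1})=ec-a,\qquad \psi(a\mu_i+c\lambda_i)=a-e'c.$$
Using $e'=pq-q+pe$, we find that the sum of $\psi$ over all the components of $\partial G$ is
\begin{equation}
\label{sum}
\psi(X)+\psi(X')=(1-1/p)(pa-qc)=N-1.
\end{equation}

Let $J$ be the open interval with endpoints $e$ and $q/p$. By the choice of $e$, it contains $I_{i-1}$. On $T_{i-1}$, the product $b\psi$ is positive on classes with slope in $J$ and negative on classes with slope outside $\overline J$. On $T_i$, it is positive on classes with slope outside $\overline{I_i}$ and negative on classes with slope in $I_i$. In both cases it vanishes at the endpoints.

Each of the $N$ components of $\partial G$ other than $\partial D$ is the meridian of a good solid torus. So $\psi$ is positive on it, and therefore at least $1$. By (\ref{sum}), $\psi(\partial D)\leq-1$. If $\partial Q$ lies over $T_i$, then $Q$ is outer and its slope lies in $I_i$. If $\partial Q$ lies over $T_{i-1}$, then $Q$ is inner and its slope lies outside $\overline J\supset\overline{I_{i-1}}$. In either case $Q$ is good.
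\end{proof}

\begin{Prop}
\label{prime}
If $K$ has no interior slope, then no cover $M$ of $S^3$ branched over $K$ is a non-trivial connected sum.
\end{Prop}

\begin{proof}
Consider collections $\mathcal S$ of components of the preimage of $\bigcup T_i$ with the following property. Each part of $M$ cut along $\mathcal S$ is either a piece over $C_0$ or $V_n$, or a manifold $Q$ as in Lemma~\ref{good}. The collection of all components has this property. Choose a minimal such $\mathcal S$.

Suppose that some part $U$ is a solid torus. It is good by Lemma~\ref{good}. If the adjacent part were not a solid torus, we could attach $U$ to it and delete $\partial U$ from $\mathcal S$. So $M$ is a union of two solid tori, and it is not a non-trivial connected sum.

Now suppose that no part is a solid torus. If $\mathcal S$ is empty, then $M$ is Seifert fibered with orientable base, and Lemma~\ref{seifert} applies. Otherwise every part is irreducible and has incompressible boundary, so $M$ is irreducible.
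\end{proof}

\section{Group actions on the homology of a torus}
\label{groupsect}

We will assemble branched covers from maps of manifolds with boundary. A map $g\colon N\to S^3$ from a compact 3-manifold is a \emph{$K$-map} if $g(\partial N)$ misses $K$, the map $g$ is a local embedding away from $g^{-1}(K)$, and $g$ is modeled on $(z,t)\mapsto(z^k,t)$ near each point of $g^{-1}(K)$. When $N$ is closed and connected, a $K$-map is a cover branched over $K$.

Two operations produce new $K$-maps. First, we may precompose $g$ with a finite cover of $N$ that is unbranched or is branched along components of $g^{-1}(K)$. Second, suppose that two boundary tori cover the same $T_i$ and that their collars map to opposite sides of $T_i$. Any homeomorphism between these tori that commutes with the induced maps to $H_1(T_i)$ is isotopic to an isomorphism of coverings. Gluing by this isomorphism gives a $K$-map.

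A \emph{cap} at $T_i$ is a $K$-map $g\colon D^2\times S^1\to S^3$ that restricts to a covering of $T_i$ on the boundary, together with two \emph{marked} fibers $\{z\}\times S^1$ that are components of $g^{-1}(K)$. It is \emph{inner} or \emph{outer} according to the side of $T_i$ that receives a collar of the boundary. The rest of the cap may map to both sides. The \emph{meridian} and the \emph{fiber} of the cap are the images $m$ and $f$ in $H_1(T_i)$ of $\partial D^2$ and $S^1$.

Let $g_1$ be an outer cap and $g_2$ an inner cap at the same torus $T$, with meridians $m_1,m_2$ and fibers $h_1,h_2$. We say that the caps are \emph{linked} if the slopes of $m_2$ and $h_2$ lie in different components of the complement of the slopes of $m_1$ and $h_1$ in $\mathbb R\cup\{\infty\}$. Throughout this section we fix a linked pair of caps.

Let $H=H_1(T;\Q)$. For $i=1,2$ and each positive rational number $s$, define $R_i(s)\in GL(H)$ by
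$$R_i(s)\,m_i=-s\,m_i,\qquad R_i(s)\,h_i=h_i.$$
We will see that this map compares the two ends of a thickened torus covering $g_i$. Note that $R_i(s)^{-1}=R_i(1/s)$. Let $\Gamma$ be the group generated by all these maps.

\begin{Claim}
\label{generate}
$\Gamma=GL(H)$.
\end{Claim}

\begin{proof}
Call a pair of points of the projective line of $H$ an \emph{axis} if it is the image under an element of $\Gamma$ of the pair determined by $m_i$ and $h_i$, for $i=1$ or $2$. In a coordinate in which a given axis is $\{0,\infty\}$, the corresponding conjugates of the $R_i(s)$ generate all the maps $z\mapsto cz$ with $c\in\Q^\times$.

Choose a coordinate in which the two original axes are $\{0,\infty\}$ and $\{u,v\}$. These four points are distinct. If $v=-u$, rescale so that the second axis is $\{1,-1\}$. The map $z\mapsto(z+2)/(2z+1)$ fixes both of these points, so it comes from $\Gamma$, and hence $\{2,1/2\}$ is an axis. In all cases, then, there is an axis $\{u,v\}$ with $u,v\in\Q^\times$ and $v\neq\pm u$.

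Multiplying by $v/u$ gives the axis $\{v,v^2/u\}$, which meets $\{u,v\}$ only in $v$. The conjugates of the maps $R_i(2)$ belonging to these two axes have exactly one common eigenline, so their commutator is a non-trivial transvection with fixed line $v$. Conjugating by the maps belonging to $\{u,v\}$, we obtain every transvection with fixed line $v$. Conjugating by $z\mapsto2z$, we obtain every transvection with fixed line $2v$. Together these generate $SL(H)$. Finally, the determinants $-s$ generate $\Q^\times$.
\end{proof}

In a branched cover the two kinds of layers must alternate, so we need more than generation. This is where the linking hypothesis enters.

\begin{Lem}
\label{word}
Every element of $GL(H)$ with negative determinant is an alternating product
$$R_2(s_l)R_1(s_{l-1})\cdots R_1(s_2)R_2(s_1),$$
where $l$ is odd and the $s_k$ are positive rational numbers.
\end{Lem}

\begin{proof}
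Let $\Sigma$ be the monoid generated by the products $R_1(s)R_2(s')$. Write $m_2=\alpha m_1+\beta h_1$ and $h_2=\alpha'm_1+\beta'h_1$. Since the caps are linked, $\alpha\beta'$ and $\alpha'\beta$ are non-zero and have opposite signs. If $P_i$ is the projection onto the line of $m_i$ along $h_i$, it follows that
$$\gamma=\operatorname{tr}(P_1P_2)=\frac{\alpha\beta'}{\alpha\beta'-\alpha'\beta}$$
lies strictly between $0$ and $1$. From $R_i(s)=1-(1+s)P_i$ we get
$$\operatorname{tr}\big(R_1(a)R_2(b)\big)=\gamma(1+ab)-(1-\gamma)(a+b).$$
For a sufficiently small rational $a>0$, the number
$$b=\frac{\gamma-(1-\gamma)a}{(1-\gamma)-\gamma a}$$
is positive and makes this trace zero. Put
$$A=R_1(a)R_2(b),\qquad B=R_1(1/a)R_2(1/b).$$
The trace of $B$ is also zero. Therefore $A^2=-ab$ and $B^2=-1/(ab)$, so that $A^{-1}=AB^2$ belongs to $\Sigma$.

It follows that $\Sigma$ contains
\begin{align*}
A^{-1}R_1(a)R_2(s)&=R_2(1/b)R_2(s),\\
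R_1(s)R_2(b)A^{-1}&=R_1(s)R_1(1/a)
\end{align*}
for every $s$. Since $R_i(s)R_i(s')$ depends only on $ss'$, the monoid contains all such products. It then also contains
$$R_2(s)R_1(s')=\big(R_2(s)R_2(b)\big)\,A^{-1}\,\big(R_1(a)R_1(s')\big).$$
Thus $\Sigma$ contains every product of an even number of the maps $R_i(s)$. By Claim~\ref{generate}, it contains every element of positive determinant. An element of negative determinant therefore lies in $R_2(1)\Sigma$, as required.
\end{proof}

Next we relate these linear maps to coverings. Let $F$ be a compact, connected, oriented planar surface with oriented boundary curves $c_1,\dots,c_r$, where $r\geq1$. Let $h$ denote the class of the circle factor in $F\times S^1$. A \emph{marking of type $i$} of $F\times S^1$ is a family of isomorphisms $\phi_k\colon H_1(c_k\times S^1;\Q)\to H$ of the form
$$\phi_k(h)=a\,h_i,\qquad \phi_k(c_k)=n_km_i+b_kh_i,$$
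where $a\neq0$, each $n_k>0$, and $\sum b_k=0$. It is \emph{integral} if all of these coefficients are integers.

\begin{Lem}
\label{realize}
Every integral marking of type $i$ is induced by a $K$-map $F\times S^1\to S^3$ whose boundary tori cover $T$ from the same side as the boundary of $g_i$.
\end{Lem}

\begin{proof}
Let $d=\sum n_k$ and let $\tau$ be the cycle $(1\,2\,\cdots\,d)$. Divide $1,\dots,d$ into consecutive runs of lengths $n_1,\dots,n_r$, and let $\sigma$ cycle each run in increasing order. Then $\tau^{-1}\sigma$ is an $r$-cycle on the last elements of the runs and fixes everything else.

Form the cover of $D^2$ branched at the two points of the marked fibers, with monodromies $\tau$ and $\tau^{-1}\sigma$. It is connected, its boundary curves have degrees $n_1,\dots,n_r$, and its Euler characteristic is $d-(d-1)-(r-1)=2-r$. So it is planar, and we may regard it as a map $u\colon F\to D^2$.

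Since $\sum b_k=0$, there is a map $v\colon F\to S^1$ with degree $b_k$ on $c_k$. The map $(z,w)\mapsto(u(z),v(z)w^a)$ is a cover of $D^2\times S^1$ branched only along the marked fibers. Its composition with $g_i$ is the desired $K$-map.
\end{proof}

\begin{Prop}
\label{linked}
If there is a linked pair of caps, then every graph manifold is a cover of $S^3$ branched over $K$.
\end{Prop}

\begin{proof}
A graph manifold $M$ can be cut along tori into products $F\times S^1$, with each $F$ a planar surface with boundary. To see this, cut out neighborhoods of the exceptional fibers, and cut the bases into planar surfaces and M\"obius bands. The orientable circle bundle over a M\"obius band also fibers over a disk with two cone points, so it can be cut further into such products.

Orient $M$, and orient the factors of each product compatibly. Give each product the marking of type $1$ with $\phi_k(c_k)=m_1$ and $\phi_k(h)=h_1$. Each cutting torus $S$ then receives two isomorphisms $\phi,\phi'\colon H_1(S;\Q)\to H$, one from each side. The two boundary orientations of $S$ are opposite, so $\phi'\phi^{-1}$ has negative determinant.

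Write $\phi'\phi^{-1}$ as in Lemma~\ref{word}, and replace $S$ by a stack of $l$ copies of $S\times[0,1]$. This does not change $M$. Assign to the successive tori of the stack the isomorphisms
$$\theta_0=\phi,\quad \theta_1=R_2(s_1)\theta_0,\quad\theta_2=R_1(s_2)\theta_1,\quad\dots,\quad\theta_l=\phi'.$$

Consider a layer whose ends carry $\theta$ and $\theta'=R_i(s)\theta$. Choose a basis $c,h$ of $H_1(S;\Z)$ such that $\theta(h)=ah_i$ for some $a$. After replacing $c$ by $-c$ if necessary, $\theta(c)=\nu m_i+bh_i$ with $\nu>0$. Identify the layer with an annulus times a circle, so that the circle has class $h$ and the boundary curves of the annulus have classes $c$ and $-c$. Since
$$\theta'(h)=ah_i,\qquad \theta'(-c)=s\nu m_i-bh_i,$$
the pair $\theta,\theta'$ is a marking of type $i$.

We have now cut $M$ into finitely many marked products. Adjacent products have different types, and their markings agree on the common torus. Multiply all the markings by one positive integer so that they become integral, and apply Lemma~\ref{realize}. The resulting maps approach $T$ from opposite sides along each cutting torus. After an isotopy of the gluing maps, they fit together to give a $K$-map $M\to S^3$.
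\end{proof}

\section{Proof of the Main Theorem}
\label{mainproofsect}

We must construct a linked pair of caps from an interior slope. Passing to the mirror image of $K$ negates every $q_i$ and every $I_i$, and does not change the set of unoriented branched covers. We therefore assume that $q_1>0$.

The knot $K$ is a closed braid in $V_i$ with $w_i=p_{i+1}\cdots p_n$ strands, where $w_n=1$. Let $W_i$ be the $w_i$-fold cyclic cover of $V_i$. The preimage of $K$ in $W_i$ is a closed pure braid, so each of its components is isotopic to the core. For $i\geq1$, we can thus give $W_i$ a product structure $D^2\times S^1$ whose central fiber lies over $K$, and whose meridian and boundary fiber map to $\mu_i$ and $w_if_i$.

\begin{Claim}
\label{inner}
For $1\leq i\leq n$, there is an inner cap at $T_{i-1}$ with meridian $\mu_{i-1}$ and fiber $w_if_i$. Its marked fibers are the central fibers of two disjoint fibered copies of $W_i$.
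\end{Claim}

\begin{proof}
Take the covering $W_{i-1}\to V_{i-1}$, and lift the Seifert fibration in which $K_i$ is a fiber. Since $w_{i-1}=p_iw_i$, the lifted fibration is a product, and the preimage of $V_i$ consists of $p_i\geq2$ copies of $W_i$. Inside two of these, isotope the fibration to the one chosen above.
\end{proof}

To build outer caps, we begin with the torus knot $K_1$. The next lemma is a special case of a result of Boccara~\cite{B} and Zannier~\cite{Z}. We include the short argument given by Pakovich and Zvonkin~\cite{PZ}.

\begin{Lem}
\label{tree}
Let $p,q\geq2$ be coprime and let $t\geq1$. There is a bipartite tree with $tq$ black vertices, $tp$ white vertices and positive integer edge weights, such that the weights sum to $p$ at each black vertex and to $q$ at each white vertex.
\end{Lem}

\begin{proof}
Divide $[0,tpq]$ into black intervals of length $p$, and also into white intervals of length $q$. Join two intervals whose interiors meet, with the length of the overlap as the weight. Reading from left to right, each edge introduces a new vertex, so this is a forest with the required sums. Choose such a forest with as few components as possible.

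The edges cannot all have the same weight. That weight would divide $p$ and $q$, and so be $1$, whereas the edge at a leaf has weight $p$ or $q$. So if the forest is disconnected, it has edges $bw$ and $b'w'$ in different components, with weights $s<s'$. Delete $bw$, add edges $bw'$ and $b'w$ of weight $s$, and lower the weight of $b'w'$ to $s'-s$. This preserves the sums and merges two trees into one, a contradiction.
\end{proof}

\begin{Lem}
\label{first}
Write $p=p_1$ and $q=q_1$. For each integer $t\geq1$, there are outer caps at $T_1$ with fiber slope $pq$ whose meridian slopes are
$$pq-p-q+1/t\qquad\text{and}\qquad pq-1/t.$$
\end{Lem}

\begin{proof}
Embed the tree of Lemma~\ref{tree} in $S^2$, and replace each edge of weight $s$ by $s$ parallel edges. The resulting graph is the preimage of an arc under a cover $S^2\to S^2$ of degree $tpq$, branched over the ends of the arc and one further point. The local degrees over the two ends are all $p$ and all $q$ respectively. Each face with $2k$ sides contains one point of local degree $k$ over the third point. One face has $k=t(p+q)-1$, the number of edges of the tree. The other $t(pq-p-q)+1\geq2$ faces have $k=1$.

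The exterior $E=C_0\cup C_1$ of $K_1$ fibers over a disk with cone points of orders $p$ and $q$. Deleting a disk about the third point, together with its preimage, gives an orbifold covering of this base by a planar surface $F$ with at least three boundary curves. Pulling back the fibration gives a covering $F\times S^1\to E$ that has degree one on regular fibers. The boundary curves $c_j$ of $F$ map to classes $k_j\mu_1+b_jf_1$, where the $k_j$ are the degrees of the faces.

Choose any one boundary curve $c_0$. By changing the product structure with a map $F\to S^1$, arrange that $b_j=0$ for $j\neq0$. In $H_1(E)$ we have $f_1=pq\mu_1$, and the image of $\partial F$ is zero. Since $\sum k_j=tpq$, this forces $b_0=-t$. Thus the image of $c_0$ has slope $pq-k_0/t$.

Now take the $w_1$-fold cover of the circle factor. For $j\neq0$, fill the boundary torus $c_j\times S^1$ with the $k_j$-fold cover $(z,w)\mapsto(z^{k_j},w)$ of $W_1$. On both sides of this torus the section and the fiber map to $k_j\mu_1$ and $w_1f_1$, so the maps can be glued. We obtain a $K$-map of $D^2\times S^1$ in which at least two fibers lie over $K$. This is an outer cap. The choices $k_0=t(p+q)-1$ and $k_0=1$ give the two slopes.
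\end{proof}

An outer cap can be carried across the next cable space.

\begin{Lem}
\label{extend}
Let $2\leq i\leq n$, and suppose that there is an outer cap at $T_{i-1}$ with meridian slope $r\in\Q$, where $r\neq q_i/p_i$. For each integer $l\geq1$, there is an outer cap at $T_i$ with fiber slope $p_iq_i$ and meridian slope
$$p_iq_i+\frac{p_ir-q_i}{l}.$$
\end{Lem}

\begin{proof}
Take the cap of Claim~\ref{inner}, with its first marked fiber at $z=0$, and pass to the branched cover $(z,w)\mapsto(z^l,w)$. Delete the interior of one of the $l$ lifts of the copy of $W_i$ around the second marked fiber. What remains is a $K$-map of $A\times S^1$, where $A$ is an annulus, and at least one of its fibers lies over $K$. One end covers $T_{i-1}$ from the inside, with image subgroup
$$\Lambda_0=\langle l\mu_{i-1},\,w_if_i\rangle.$$
The other end covers $T_i$ from the outside.

The product structure identifies the rational homology groups of the two tori by $l\mu_{i-1}\mapsto\mu_i$ and $f_i\mapsto f_i$. Under this identification,
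$$p_i(r\mu_{i-1}+\lambda_{i-1})=f_i+(p_ir-q_i)\mu_{i-1}\ \longmapsto\ f_i+\frac{p_ir-q_i}{l}\,\mu_i,$$
and the last class has the slope in the statement.

Let $m$ and $f$ be the meridian and fiber of the given outer cap. Choose $k\geq1$ with $km\in2\Lambda_0$. Then choose a positive multiple $N$ of $w_i$ with $Nf_i\in\langle km,f\rangle$. The subgroup $\Lambda=\langle km,Nf_i\rangle$ has rank two, since $r\neq q_i/p_i$.

Take the $k$-fold cover of the given cap branched along one marked fiber. Its boundary subgroup is $\langle km,f\rangle$. Since $\Lambda$ contains its meridian $km$, it has an unbranched cover $U$ with boundary subgroup $\Lambda$, and $U$ is a solid torus with meridian $km$.

Since $\Lambda\subset\Lambda_0$, there is also a cover $Y$ of $A\times S^1$ corresponding to $\Lambda$. Its fibers have class $Nf_i$. Its base covers $A$ with even degree, because $km\in2\Lambda_0$, so at least two of its fibers lie over $K$. Glue $U$ to the end of $Y$ over $T_{i-1}$. The meridian of $U$ and the fiber of $Y$ form a basis of $\Lambda$, so the fibration of $Y$ extends to a product fibration of the solid torus $U\cup Y$. This is the required cap.
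\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
The connected sum $\mathbb{RP}^3\#\mathbb{RP}^3$ is a graph manifold, so (1) implies (2). By Proposition~\ref{prime}, (2) implies (3).

Assume (3), so that $I_0,\dots,I_{j-1}$ are defined and $q_j/p_j\in I_{j-1}$. Since $q_1>p_1$, we have $j\geq2$. We show by induction that, for $1\leq i\leq j-1$, each endpoint of $I_i$ is a limit of meridian slopes of outer caps at $T_i$ with fiber slope $p_iq_i$.

For $i=1$ this is Lemma~\ref{first}. For the inductive step, take outer caps at $T_{i-1}$ whose meridian slopes $r$ tend to the integer $e_i$. We may assume that $r\neq q_i/p_i$. Lemma~\ref{extend} with $l=1$ gives slopes tending to $e_i'$. With $r$ fixed and $l\to\infty$, it gives slopes tending to $p_iq_i$.

In particular, there is an outer cap at $T_{j-1}$ such that $q_j/p_j$ lies strictly between its meridian slope and its fiber slope $p_{j-1}q_{j-1}$, both of which are finite. The inner cap at $T_{j-1}$ from Claim~\ref{inner} has meridian slope $\infty$ and fiber slope $q_j/p_j$. These two caps are linked. By Proposition~\ref{linked}, every graph manifold is a cover branched over $K$. We saw in Section~\ref{torisect} that no other manifold is, so (1) holds.
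\end{proof}

\begin{Coro}
\label{lspace}
Let $K$ be a non-trivial iterated torus knot with a positive L-space surgery. Then $K$ is graph-universal if and only if it is not the link of a plane curve singularity.
\end{Coro}

\begin{proof}
Let $g_i$ be the genus of $K_i$. By Hedden~\cite{He} and Hom~\cite{Ho}, the hypothesis means that $q_1>0$ and $q_i/p_i\geq2g_{i-1}-1$ for all $i\geq2$. The inequality is strict because $q_i/p_i$ is not an integer. Such a knot is the link of a plane curve singularity exactly when $q_i/p_i>p_{i-1}q_{i-1}$ for all $i\geq2$~\cite{EN}.

The genus formula for positive cables reads
$$2g_i-1=p_iq_i-q_i+p_i(2g_{i-1}-1).$$
So, for as long as the inequalities $q_i/p_i>p_{i-1}q_{i-1}$ hold, induction gives $I_i=(2g_i-1,\,p_iq_i)$. If they all hold, $K$ has no interior slope. If the first failure is at $j$, then $q_j/p_j\in I_{j-1}$. Now apply Theorem~\ref{mainthm}.
\end{proof}

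\end{document}
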